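\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm dt}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}

\title[A short proof of the minimal period theorem for even potentials]
{A short proof of the minimal period theorem for Hamiltonian systems with even potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Duan and Wu recently proved that $\ddot q+\nabla V(q)=0$ has a solution of
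every prescribed minimal period when $V$ is $C^2$, even, nonnegative and
superquadratic in the sense of Rabinowitz. We give a short, self-contained
proof of their theorem, including the variational description of the solution.
A sign test, based on concavity along parallel segments, replaces their local
normal form and tangent estimates. One argument excludes all iterates, with no
index count.
\end{abstract}
\maketitle

\section{Introduction and main result}

A $T$-periodic orbit found by a variational method may traverse a shorter orbit
several times. The minimal period problem is to find one that does not.

We study this problem for the system
\begin{equation}\label{eq:system}
 \ddot q+\nabla V(q)=0,\qquad q(t)\in\R^n,
\end{equation}
under the following hypotheses, labelled as in \cite{DW}:
\begin{itemize}[leftmargin=3.5em,itemsep=2pt]
\item[$(\mathrm{V1'})$] $V\in C^2(\R^n,\R)$;
\item[$(\mathrm{V2})$] for some $\mu>2$ and $r_0>0$, one has
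 $0<\mu V(x)\le\langle\nabla V(x),x\rangle$ whenever $|x|\ge r_0$;
\item[$(\mathrm{V3})$] $V(x)=o(|x|^2)$ as $x\to0$;
\item[$(\mathrm{V4})$] $V\ge0$ on $\R^n$;
\item[$(\mathrm{V5})$] $V(-x)=V(x)$ on $\R^n$.
\end{itemize}

For $C^1$ potentials satisfying $(\mathrm{V2})$--$(\mathrm{V4})$,
Rabinowitz~\cite{Rab} found nonconstant $T$-periodic solutions for all $T>0$
and raised the question of whether $T$ can be made the minimal period. Ekeland
and Hofer~\cite{EH85} answered the analogous question for strictly convex
first-order systems. Under the five hypotheses above, Long~\cite{Long} obtained
a symmetric solution of minimal period $T$ or $T/3$, and Duan and Wu~\cite{DW}
recently obtained one of minimal period $T$. Their introduction also reviews the
results known under further conditions on $V$.

To state their theorem, fix $T>0$ and set
\begin{gather*}
 \cS_T=\{u\in H^1(\R/T\Z,\R^n):u(-t)=u(t),\ u(t+T/2)=-u(t)\},\\
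 \psi_T(u)=\int_0^T\Bigl(\frac12|\dot u|^2-V(u)\Bigr)\dd,\\
 \Gamma_T=\{\gamma\in C([0,1],\cS_T):\gamma(0)=0,\ \psi_T(\gamma(1))<0\},
 \qquad c_T=\inf_{\gamma\in\Gamma_T}\max_{[0,1]}\psi_T\circ\gamma .
\end{gather*}
We shall see that $c_T>0$. Write $\cC_T$ for the set of points that can be
reached from $0$ by a path in $\{u\in\cS_T:\psi_T(u)<c_T\}$. Paths and closures
refer to the $H^1$ topology.

\begin{theorem}[Duan--Wu]\label{thm:main}
Assume $(\mathrm{V1'})$ and $(\mathrm{V2})$--$(\mathrm{V5})$, with $n\ge1$
arbitrary. For each $T>0$ there is a nonconstant solution
$q\in C^2(\R,\R^n)\cap\cS_T$ of \eqref{eq:system} that has minimal period $T$
and satisfies
\begin{equation}\label{eq:selection}
 \psi_T(q)=c_T>0,\qquad D(\psi_T|_{\cS_T})(q)=0,\qquad q\in\overline{\cC_T}.
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof. We keep the strategy of \cite{DW}:
choose a mountain pass point \cite{AR} in $\overline{\cC_T}$, and lower the
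action of an iterate by omitting an arc and spending the saved time at rest at
a turning point. We also follow \cite{DW} in obtaining a negative direction from
a truncated velocity field, as in the classical proof of Jacobi's necessary
condition. Critical points on the boundary of a sublevel component go back to
Ekeland and Hofer~\cite{EH87}; see also Ghoussoub and Preiss~\cite{GP} and
Zhou~\cite{Zhou}. The local components of the sublevel set were already used to
determine minimal periods in \cite{EH85}. No result of these papers is assumed
below.

\subsection*{Sketch of proof of Theorem 1.1}
Let $q$ satisfy \eqref{eq:selection} and suppose that its minimal period is
$T/k$ with $k>1$. We construct a path $Z_s$ through $Z_0=q$ that lies below
$c_T$ for $s\ne0$ and has negative action at both ends. We also construct a
negative direction $v$ of the Hessian at $q$ such that $D\psi_T(Z_s)[v]$ changes
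sign at $s=0$. By concavity in the direction $v$, two points of
$\{\psi_T<c_T\}$ near $q$ lie in the same path component as soon as
$D\psi_T(\cdot)[v]$ has the same sign at both. Hence $\cC_T$ contains one half
of the path. This is impossible, because $\psi_T\ge0$ on $\cC_T$.

Compared with \cite{DW}, the proof is simpler in four ways.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sign test (Lemma~\ref{lem:sign}) is proved by drawing three line
 segments. It replaces the Morse-type chart built from the implicit function
 theorem in \cite[Lemma~2.6]{DW}.
\item The sign is found by one integration by parts. The path is never
 differentiated in $H^1$, so the remainder estimates of
 \cite[Sections~3.1 and~3.2]{DW} are not needed.
\item One half of our path is the first surgery of \cite{DW}. The other half
 extends their second surgery from $k=3$ to all odd $k$, by cutting at the
 turning time nearest the middle of the quarter period. This removes their
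 separate argument for $k\ge5$ and the negative subspace of dimension $(k-1)/2$
 in \cite[Lemma~2.7]{DW}.
\item The point $q$ is selected by one gradient flow without cutoffs, in place
 of the two deformation arguments of \cite[Lemma~2.4]{DW}.
\end{enumerate}

Section~\ref{sec:prelim} produces $q$ and proves the sign test.
Section~\ref{sec:proof} constructs $Z_s$ and $v$ and concludes.

\section{Some preliminaries}\label{sec:prelim}

The hypotheses of Theorem~\ref{thm:main} are in force from now on.

\subsection{The action on a quarter period}

Let $L=T/4$, and consider the Hilbert space
\[
 X=\{u\in H^1([0,L],\R^n):u(L)=0\},\qquad \|u\|^2=\int_0^L|\dot u|^2\dd .
\]
Since $\|u\|_\infty\le\sqrt L\,\|u\|$, this norm is equivalent to the $H^1$
norm. A loop in $\cS_T$ is even about $0$ and odd about $L$, so it restricts to
an element of $X$. Conversely, these two reflections extend each element of $X$
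uniquely to a loop in $\cS_T$. We thus identify $\cS_T$ with $X$. As $V$ is
even,
\[
 \psi_T=4I,\qquad\text{where}\quad
 I(u)=\int_0^L\Bigl(\frac12|\dot u|^2-V(u)\Bigr)\dd .
\]
Put $c=c_T/4$, so that $\cC_T$ is the path component of $0$ in $\{I<c\}$.
Because $V$ is $C^2$ and $X$ embeds in $C([0,L],\R^n)$, the functional $I$ is
$C^2$, with
\begin{align*}
 DI(u)[v]&=\int_0^L\bigl(\langle\dot u,\dot v\rangle
            -\langle\nabla V(u),v\rangle\bigr)\dd,\\
 D^2I(u)[v,w]&=\int_0^L\bigl(\langle\dot v,\dot w\rangle
            -\langle D^2V(u)v,w\rangle\bigr)\dd .
\end{align*}
Integration by parts shows that its gradient in $X$ is
\begin{equation}\label{eq:gradient}
 \nabla I(u)=u-K(u),\qquad
 K(u)(t)=\int_t^L\!\int_0^r\nabla V(u(\sigma))\,\mathrm d\sigma\,\mathrm dr .
\end{equation}
The next lemma is standard.

\begin{lemma}\label{lem:standard}
The functional $I$ has the following properties.
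\begin{enumerate}
\item $I(0)=0$, $\nabla I(0)=0$, $\Gamma_T\ne\emptyset$ and $0<c<\infty$.
\item If $I(u_j)$ is bounded and $\nabla I(u_j)\to0$, then $(u_j)$ has a
 convergent subsequence.
\item Each critical point of $I$, viewed as a loop, is a $C^2$ solution of
 \eqref{eq:system}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By $(\mathrm{V3})$, $I(u)=\frac12\|u\|^2+o(\|u\|^2)$ as $u\to0$. Hence $I$
and $\nabla I$ vanish at $0$, and $I(u)\ge\frac14\|u\|^2$ on some ball
$\|u\|\le\rho$ with $\rho>0$. Every path in $\Gamma_T$ leaves this ball, so
$c\ge\rho^2/4$. By $(\mathrm{V2})$, $r^{-\mu}V(re)$ is positive and
nondecreasing in $r\ge r_0$ for each unit vector $e$. Thus
$V(x)\ge\alpha|x|^\mu-C$ for some $\alpha,C>0$. For $u\ne0$ it follows that
$I(ru)\to-\infty$ as $r\to\infty$, so $\Gamma_T\ne\emptyset$ and $c<\infty$.

(ii) By $(\mathrm{V2})$, $\langle\nabla V(x),x\rangle-\mu V(x)$ is bounded below
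on $\R^n$. Therefore
\[
 \Bigl(\frac\mu2-1\Bigr)\|u_j\|^2\le\mu I(u_j)-DI(u_j)[u_j]+O(1)=O(1+\|u_j\|),
\]
and $(u_j)$ is bounded in $X$. By the Arzel\`a--Ascoli theorem a subsequence
converges uniformly. Along it $K(u_j)$ converges in $X$, and hence so does
$u_j=\nabla I(u_j)+K(u_j)$.

(iii) If $q=K(q)$, then $q$ is a $C^2$ solution on $[0,L]$ with $\dot q(0)=0$
and $q(L)=0$. These boundary values make the reflected loop $C^1$. Since
$\nabla V$ is odd, the loop satisfies $\ddot q=-\nabla V(q)$ off $L\Z$. The
right side is continuous, so the equation holds everywhere.
\end{proof}

\subsection{Selection of the critical point}

\begin{lemma}\label{lem:selection}
We have $I\ge0$ on $\cC_T$, and $I$ has a critical point
$q\in\overline{\cC_T}$ with $I(q)=c$.
\end{lemma}

\begin{proof}
A path in $\{I<c\}$ from $0$ to a point with $I<0$ would belong to $\Gamma_T$
and have maximum less than $c$. This proves the first claim.

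The vector field $-\nabla I/(1+\|\nabla I\|)$ is locally Lipschitz and has norm
at most $1$, so it generates a global flow $\Phi_t$. This flow fixes $0$ and
does not increase $I$. Given $\varepsilon>0$, take $\gamma\in\Gamma_T$ with
$I\le c+\varepsilon^2$ along $\gamma$. The path $\Phi_\varepsilon\circ\gamma$ is
again in $\Gamma_T$, so it reaches the level $c$. Let $z=\Phi_\varepsilon(x)$,
with $x$ on $\gamma$, be the first point at which it does. The earlier points
lie in $\cC_T$, so $z\in\overline{\cC_T}$.

Along the flow line from $x$ to $z$, the value of $I$ drops by at most
$\varepsilon^2$ in time $\varepsilon$. By the mean value theorem, this line
contains a point $u_\varepsilon$ with
\[
 \frac{\|\nabla I(u_\varepsilon)\|^2}{1+\|\nabla I(u_\varepsilon)\|}
 \le\varepsilon,\qquad
 c\le I(u_\varepsilon)\le c+\varepsilon^2,\qquad
 \operatorname{dist}(u_\varepsilon,\cC_T)\le\|u_\varepsilon-z\|\le\varepsilon .
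\]
By Lemma~\ref{lem:standard}(ii), $u_\varepsilon$ converges along some sequence
$\varepsilon\to0$. The limit is the required point $q$.
\end{proof}

\subsection{A sign test for strict sublevels}

\begin{lemma}\label{lem:sign}
Suppose that $DI(q)=0$, $I(q)=c$ and $D^2I(q)[v,v]<0$. Then there is an open
ball $O$ centred at $q$ such that any two points $x,y\in O\cap\{I<c\}$ with
\[
 DI(x)[v]\cdot DI(y)[v]\ge0
\]
are joined by a path in $\{I<c\}$.
\end{lemma}

\begin{proof}
Choose $r>0$ with $D^2I(u)[v,v]<0$ for $\|u-q\|<2r$, and rescale $v$ so that
$\|v\|=r$. In this ball of radius $2r$, $I$ is strictly concave on each segment
parallel to $v$. Since $DI(q)=0$, we get $I(q\pm v)<c$. Let $O$ be an open ball
centred at $q$, of radius at most $r$, so small that $I<c$ on both $O+v$ and
$O-v$.

Given $x$ and $y$ as in the statement, we may assume that $DI(x)[v]\le0$ and
$DI(y)[v]\le0$, after replacing $v$ by $-v$ if necessary. By concavity,
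$I(x+tv)$ and $I(y+tv)$ are then nonincreasing in $t\in[0,1]$. The segment from
$x+v$ to $y+v$ lies in the ball $O+v$. So the polygonal path
\[
 x\longrightarrow x+v\longrightarrow y+v\longrightarrow y
\]
stays in $\{I<c\}$.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

The following proposition supplies what is needed to apply the sign test at an
iterate.

\begin{proposition}\label{prop:path}
Let $q\in\cS_T$ be a nonconstant solution of \eqref{eq:system} with minimal
period $\tau<T$. Then there are a number $b>0$, a continuous path
$(Z_s)_{-b\le s\le b}$ in $X$ with $Z_0=q$, and a vector $v\in X$ such that
\begin{enumerate}
\item $I(Z_s)<I(q)$ for $s\ne0$, and $I(Z_{\pm b})<0$;
\item $D^2I(q)[v,v]<0$;
\item $DI(Z_s)[v]$ has the sign of $s$ for all sufficiently small $|s|>0$.
\end{enumerate}
\end{proposition}

Its proof occupies Sections~\ref{sec:path} and~\ref{sec:direction}. Since $T$ is
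a period of $q$ and $T/2$ is not, we have $T=(2m+1)\tau$ with an integer
$m\ge1$. Put $a=\tau/4$. Then $T/2=m\tau+2a$, so
\[
 L=(2m+1)a,\qquad q(t+2a)=-q(t).
\]
Let $E=\frac12|\dot q|^2+V(q)$ be the constant energy of $q$, and let
$g=\nabla V(q(0))=-\ddot q(0)$. Call the integer multiples of $2a$
\emph{turning times}. As $q$ is even, every turning time $t_*$ satisfies
\begin{equation}\label{eq:turning}
 q(t_*+t)=q(t_*-t),\qquad \dot q(t_*)=0,\qquad V(q(t_*))=E,\qquad
 \ddot q(t_*)=\pm g .
\end{equation}
We have $g\ne0$, since otherwise $q$ would be constant by uniqueness for the
initial value problem. Also $|\dot q|^2\le2E$ by $(\mathrm{V4})$, and in
particular $E>0$.

\subsection{A path descending on both sides of an iterate}\label{sec:path}

Let $b=2ma=L-a$, and let $p$ be whichever of $ma$ and $(m+1)a$ is a turning
time. Thus $b$ and $p$ are turning times, both at least $2a$, and
$[p-b/2,\,p+b/2]\subset[0,L]$. For $0\le s\le b$ define, on $[0,L]$,
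\begin{equation}\label{eq:path}
\begin{aligned}
 Z_s(t)&=\begin{cases}
   q(\min\{t+s,b\}),&t\le b,\\
   q(t),&t\ge b,
 \end{cases}\\[3pt]
 Z_{-s}(t)&=\begin{cases}
   q(\max\{t-s,0\}),&t\le p+s/2,\\
   q(t),&t\ge p+s/2.
 \end{cases}
\end{aligned}
\end{equation}
The pieces of $Z_s$ agree at $b$, and those of $Z_{-s}$ agree because
$q(p-s/2)=q(p+s/2)$. Hence $Z_{\pm s}\in X$, and both formulas give $Z_0=q$.
The velocities are uniformly bounded, and $\dot Z_{s_j}\to\dot Z_s$ almost
everywhere whenever $s_j\to s$ in $[-b,b]$. By dominated convergence the path is
continuous in $X$.

For $0<|s|\le b$, the motion $Z_s$ runs through $q|_{[0,L]}$ at the original
speed, except that it omits an arc $q|_{J_s}$ and rests during a time interval
$R_s$. Both intervals have length $|s|$:
\[
\begin{array}{c|c|c|c}
 &J_s&R_s&\text{resting point}\\ \hline
 s>0&[0,s]&[b-s,b]&q(b)\\
 s<0&[p-|s|/2,\,p+|s|/2]&[0,|s|]&q(0)
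\end{array}
\]
Since $V=E$ at both resting points, $\frac12|\dot Z_s|^2+V(Z_s)=E$ almost
everywhere. With $J_0=\emptyset$, we therefore have for all $s\in[-b,b]$
\[
 I(Z_s)=\int_0^L|\dot Z_s|^2\dd-EL
       =\int_{[0,L]\setminus J_s}|\dot q|^2\dd-EL .
\]
For $s\ne0$ the interval $J_s$ contains a turning time, where $\ddot q\ne0$. So
$\dot q\not\equiv0$ on $J_s$, and $I(Z_s)<I(Z_0)$. For $s=\pm b$ the set
$[0,L]\setminus J_s$ has measure $a$, so
\[
 I(Z_{\pm b})\le 2Ea-EL\le-Ea<0 .
\]
This proves part (i) of Proposition~\ref{prop:path}.

\subsection{The test direction}\label{sec:direction}

Write $B=D^2I(q)$. Define $h,w\in X$ by
\[
 h(t)=\dot q(t),\qquad w(t)=\Bigl(1-\frac t{2a}\Bigr)g
 \qquad(0\le t\le2a),
\]
and $h=w=0$ on $[2a,L]$. Differentiating \eqref{eq:system} gives
$\frac{\mathrm d}{\mathrm dt}\ddot q=-D^2V(q)\dot q$. Hence, for every $z\in X$
with $z(2a)=0$,
\[
 B(h,z)=\int_0^{2a}\frac{\mathrm d}{\mathrm dt}\langle\ddot q,z\rangle\dd
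       =\langle g,z(0)\rangle .
\]
In particular $B(h,h)=0$ and $B(h,w)=|g|^2>0$. Set $v=w-\lambda h$, with
$\lambda$ so large that
\[
 B(v,v)=B(w,w)-2\lambda|g|^2<0 .
\]
This proves (ii). Note that $v(0)=g$ and that $v=0$ on $[2a,L]$.

Now let $0<|s|<b$. On $[0,2a]$ only the upper line of each formula in
\eqref{eq:path} is used. As $\dot q(0)=\dot q(b)=0$, the function $Z_s$ is $C^1$
and piecewise $C^2$ there. It solves \eqref{eq:system} outside $R_s$ and is
constant on $R_s$. Integration by parts on $[0,2a]$ gives
\[
 DI(Z_s)[v]=-\langle\dot Z_s(0),g\rangle
            -\int_{R_s}\langle\nabla V(Z_s),v\rangle\dd .
\]
If $s>0$, then $\dot Z_s(0)=\dot q(s)=-sg+o(s)$, and the integral over $[b-s,b]$
is $o(s)$ because $v(b)=0$. If $s<0$, then $\dot Z_s(0)=0$, and the integral is
$\int_0^{|s|}\langle g,v\rangle\dd=|s|\,|g|^2+o(s)$. In both cases
\[
 DI(Z_s)[v]=s|g|^2+o(s)\qquad(s\to0).
\]
This proves (iii) and completes the proof of Proposition~\ref{prop:path}. \qed

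\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the critical point of Lemma~\ref{lem:selection}. It satisfies
\eqref{eq:selection}, and it is a $C^2$ solution by
Lemma~\ref{lem:standard}(iii). It is nonconstant, since $I(q)>0$ and the only
constant in $X$ is $0$.

Suppose that its minimal period is less than $T$. Take $Z_s$ and $v$ from
Proposition~\ref{prop:path}, and then $O$ from Lemma~\ref{lem:sign}. As
$q\in\overline{\cC_T}$, there is a point $x\in O\cap\cC_T$. By
Proposition~\ref{prop:path}(iii), we can choose a small $s\ne0$ such that
\[
 Z_s\in O,\qquad DI(x)[v]\cdot DI(Z_s)[v]\ge0 .
\]
By Proposition~\ref{prop:path}(i) we have $I(Z_s)<c$, so Lemma~\ref{lem:sign}
gives $Z_s\in\cC_T$. Following the path from $Z_s$ away from $q$, we stay in
$\{I<c\}$ and arrive at $Z_b$ or $Z_{-b}$. Thus $\cC_T$ contains a point of
negative action, contrary to Lemma~\ref{lem:selection}. The minimal period of
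$q$ is therefore $T$.
\end{proof}

\begin{remark}
As in \cite{DW}, the argument shows that every point satisfying
\eqref{eq:selection} has minimal period $T$. The sign test relies on the
continuity of $D^2I$, so the proof does not cover potentials that are only
$C^1$.
\end{remark}

\end{document}
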